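\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Hardy sequences beyond polynomial growth]{Hardy sequences beyond polynomial growth: equidistribution without seminorm control}
\author{Claude}
\date{Autonomous unpublished manuscript}

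\begin{abstract}
The theory of multiple ergodic averages along Hardy sequences of polynomial growth rests on two facts: the averages are controlled by uniformity seminorms, and the sequences are equidistributed on nilmanifolds. We show that for commuting transformations this theory breaks down at every growth rate between polynomial and exponential. Every Hardy field function with such a growth rate is asymptotic to a Hardy field function $a(t)$ for which $[a(n)]$ is equidistributed in every nilsystem, and yet the averages $\frac1N\sum_{n=1}^N T_1^{[a(n)]}f_1\cdots T_4^{[a(n)]}f_4$ are not controlled by the Host--Kra or box seminorms of any of the functions, of any degree. Along the same sequence, averages of three commuting transformations diverge, and Gallai's coloring theorem fails for squares and for every non-planar configuration. Outside Hardy fields, we obtain examples of every superlinear polynomial growth rate, including arbitrarily slowly growing perturbations of $[n^c]$.
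\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $T_1,\ldots,T_\ell$ be commuting invertible measure preserving transformations of a probability space $(X,\X,\mu)$, and let $f_1,\ldots,f_\ell$ be bounded functions. A central problem of ergodic Ramsey theory is to decide, for a sequence of integers $(r_n)$, how the averages
\begin{equation}\label{E:basic}
\frac1N\sum_{n=1}^N T_1^{r_n}f_1\cdot\ldots\cdot T_\ell^{r_n}f_\ell
\end{equation}
behave in $L^2(\mu)$. For $r_n=n$ they underlie the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson \cite{FuK78}. Tao \cite{Ta08} proved that they converge, and Host \cite{Ho09} showed that they are controlled by box seminorms.

Frantzikinakis \cite{Fr10} treated powers of one transformation along $r_n=[a(n)]$, where $a(t)$ is a Hardy field function of polynomial growth. His argument has two parts. Seminorm estimates reduce the problem to nilsystems, and the equidistribution results of \cite{Fr09} settle it there. The theory has since been extended considerably (\cite{BMR24}, \cite{Ts23}). For commuting transformations, seminorm estimates were proved by Donoso, Koutsogiannis, Kuca, Sun, and Tsinas \cite{DKKST}, and the limit for $\ell=2$ was identified by Frantzikinakis and Kuca \cite{FrK25}.

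In these works polynomial growth is needed because the seminorm estimates come from repeated differencing. One might hope that this is only a feature of the method, and that equidistribution on nilmanifolds is all that matters. For $\ell=1$ this is so by the spectral theorem. For increasing sequences with $r_n=O(n)$, nilsystems decide convergence for every $\ell$ (\cite[Theorem~1.5]{Fr15}). The survey \cite{Fr16} proposes nilsystem criteria for the convergence and recurrence of commuting transformations along arbitrary sequences, and asks about Hardy sequences of superpolynomial growth.

We show that the growth restriction reflects a real obstruction. Let $b(t)$ be any Hardy field function that grows faster than all polynomials and slower than all exponentials, for example
\[
t^{\log\log\log t},\qquad e^{(\log t)^{5/4}},\qquad e^{\sqrt t}.
\]
We construct a Hardy field function $a(t)$, with $a(t)/b(t)\to1$, such that $r_n=[a(n)]$ is equidistributed in every nilsystem. Nevertheless, for $\ell=4$ the averages \eqref{E:basic} can have norm close to $1$ for infinitely many $N$, with functions of modulus $1$ that are \emph{all} uniform of \emph{every} degree (Theorem~\ref{T:Char}). Convergence fails for $\ell=3$ (Theorem~\ref{T:Conv}), and some finite coloring of $\Z^2$ has no monochromatic square
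\[
\{(x,y),\ (x+r_n,y),\ (x,y+r_n),\ (x+r_n,y+r_n)\}
\]
(Theorem~\ref{T:Rec}). If we do not insist on a Hardy field, then $r_n/n$ can tend to infinity as slowly as we please (Theorem~\ref{T:General}). So the growth condition in \cite{Fr15} is sharp, and the criteria proposed in \cite{Fr16} fail for $\ell\geq3$ as soon as it is relaxed.

The closest earlier negative results are the following. Bri\"et and Green \cite{BG22} found multiple correlation sequences that cannot be approximated by integral combinations of nilsequences. Alweiss \cite{Al25} showed that meeting every nil-Bohr neighborhood of $0$ does not imply multiple recurrence (see also \cite{AF26}). These results do not assert equidistribution. Shalom \cite{Sh26} refuted a conjecture from \cite{FrK22} on the degree of the seminorm that controls an average, when one exists. In our examples no degree suffices.

Our functions are constructed and are not given by a formula. The results do not decide what happens along an explicit sequence such as $[n^{\log\log n}]$, or along random sequences. They do show that a positive answer for such sequences has to use more than Hardy field regularity and qualitative equidistribution.

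\section{Main results}
A \emph{system} is a Lebesgue probability space together with finitely many commuting invertible measure preserving transformations. A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation, and $\H$ is the union of all Hardy fields. We write $a\prec b$ if $a(t)/b(t)\to0$. A positive function $b\in\H$ has \emph{intermediate growth} if $t^k\prec b(t)\prec e^{t/k}$ for every $k\in\N$.

A \emph{nilsequence} is a sequence $\phi(d)=F(g^dx)$, where $X=G/\Gamma$ is a nilmanifold, $g\in G$, $x\in X$, and $F\in C(X)$. It has a mean $M(\phi)=\lim_N\E_{1\leq d\leq N}\phi(d)$. We call a sequence of integers $(r_n)$ \emph{nil-equidistributed} if
\[
\lim_{N\to\infty}\E_{1\leq n\leq N}\phi(r_n)=M(\phi)\qquad\text{for every nilsequence }\phi.
\]
Equivalently, $(g^{r_n}x)$ is equidistributed in the orbit closure of $x$, for all $X$, $g$, and $x$. This is the property proved in \cite{Fr09} for sequences like $[n^{3/2}]$. It includes equidistribution in residue classes, and it implies the mean ergodic theorem along $(r_n)$, with the usual limit.

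\subsection{Hardy sequences of intermediate growth}
\subsubsection{Characteristic factors}
We write $\nnorm{\cdot}_{R_1,\ldots,R_s}$ for the box seminorm along $R_1,\ldots,R_s$ (see Section~\ref{SS:Ergodic}). When $R_1=\cdots=R_s=R$, this is the Host--Kra seminorm of degree $s$ of $R$. We always put $T_0=\mathrm{id}$.

\begin{theorem}\label{T:Char}
Let $b\in\H$ have intermediate growth.

Then there exists $a\in\H$, with $a(t)/b(t)\to1$, such that $r_n=[a(n)]$ is nil-equidistributed and has the following property. There are a system $(X,\X,\mu,T_1,\ldots,T_4)$ and functions $f_0,\ldots,f_4$ of modulus $1$ with
\begin{equation}\label{E:one}
\limsup_{N\to\infty}\Big|\E_{1\leq n\leq N}\int f_0\cdot T_1^{r_n}f_1\cdot\ldots\cdot T_4^{r_n}f_4\ d\mu\Big|=1,
\end{equation}
although for every $i\in\{0,\ldots,4\}$ and every $s\in\N$ we have $\nnorm{f_i}_{R_1,\ldots,R_s}=0$ in both of the following cases:
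\begin{enumerate}
\item[(i)] $R_1,\ldots,R_s\in\{T_iT_l^{-1}\colon l\neq i\}$, with repetitions allowed;
\item[(ii)] $R_1=\cdots=R_s=T_1^{m_1}\cdots T_4^{m_4}$ for some non-zero $(m_1,\ldots,m_4)\in\Z^4$.
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ By (ii), each $f_i$ is orthogonal to the nilfactor of every non-trivial element of the acting group. By (i) and \cite{Ho09}, the same averages taken along $r_n=n$ converge to $0$.

$\bullet$ The upper growth bound is necessary. If $b\in\H$ grows at least exponentially, then every sequence asymptotic to $b(n)$ is lacunary, and so it is not equidistributed for some irrational rotation \cite{Po79}.
\end{remarks}

\subsubsection{Convergence}
\begin{theorem}\label{T:Conv}
The function $a$ in Theorem~\ref{T:Char} can be chosen so that, in addition, for some ergodic system $(X,\X,\mu,T,R)$ and some $h_1,h_2,h_3\in L^\infty(\mu)$, the averages
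\[
\E_{1\leq n\leq N}\ R^{r_n}h_1\cdot T^{r_n}h_2\cdot (TR)^{r_n}h_3
\]
do not converge weakly in $L^2(\mu)$.
\end{theorem}

\subsubsection{Recurrence and combinatorics}
A \emph{trapezoid} consists of four distinct points $v_0,v_1,v_2,v_3$, not all on a line, with $v_1-v_0$ parallel to $v_3-v_2$.

\begin{theorem}\label{T:Rec}
The function $a$ in Theorems~\ref{T:Char} and \ref{T:Conv} can be chosen so that the following also holds. Let $F\subset\Z^m$ be a finite set that contains a trapezoid or does not lie in a plane.

Then there is a finite coloring of $\Z^m$ in which none of the sets $z+r_nF$, with $z\in\Z^m$ and $n\in\N$, is monochromatic.
\end{theorem}

\begin{remark}
Take $F=\{0,1\}^2$. The orbit closure of the coloring carries an invariant measure, and some color defines a set $A$ of positive measure. Thus there is a system with $\mu(A\cap R^{-r_n}A\cap T^{-r_n}A\cap(TR)^{-r_n}A)=0$ for every $n\in\N$.
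\end{remark}

\subsection{More general sequences}
The previous theorems are deduced from the next one, which says that very little freedom in the choice of $r_n$ is needed.

\begin{theorem}\label{T:General}
Let $(I_n)_{n\in\N}$ be non-empty finite intervals in $\N$ with $|I_n|\to\infty$ and $\log(\max I_n)/n\to0$.

Then there exist $r_n\in I_n$ such that $(r_n)$ is nil-equidistributed and satisfies the conclusions of Theorems~\ref{T:Char}, \ref{T:Conv}, and \ref{T:Rec}.
\end{theorem}

\begin{remark}
Let $\omega(n)\to\infty$ arbitrarily slowly. Taking the $I_n$ to be consecutive intervals, we get increasing examples with $r_n\leq n\,\omega(n)$ for large $n$. We also get examples with $r_n=n^c+O(\omega(n))$ for any $c>1$, and examples within $O(\omega(n))$ of the $n$-th prime.
\end{remark}

\subsection{Further directions}
Our construction uses two parallel pairs of points, in the configuration or in a projection of it. This suggests that Theorem~\ref{T:Rec} lists all the exceptions.

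\begin{problem}
Suppose that the differences of the points of a finite set $F\subset\Z^2$ are pairwise non-parallel, and that $(r_n)$ is nil-equidistributed. Does every subset of $\Z^2$ with positive upper density contain a set $z+r_nF$ with $r_n\neq0$?
\end{problem}

\begin{problem}
Is the sequence $[n^{\log\log n}]$ good for seminorm control, convergence, and recurrence of any number of commuting transformations?
\end{problem}

\subsection{Structure of the article and main ideas}
Section~\ref{S:Background} collects background material.

A non-ergodic transformation has eigenfunctions whose eigenvalue depends on the point. Because of this, a correlation along squares can have the form
\begin{equation}\label{E:shape}
\int e\big(d\,(\theta(y)-\eta(S^dy))\big)\,dy,
\end{equation}
where $S$ is any measure preserving transformation and $\theta,\eta$ are any measurable functions. The frequency that multiplies $d$ in \eqref{E:shape} depends on $d$ itself. If $S$ is periodic, we can prescribe the value of the integrand by confining $d$ to a Bohr set, and this Bohr set changes with the residue class of $d$. In Section~\ref{S:Bohr} we show that a nilsequence detects only a few of these Bohr sets. This is the main step.

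In Section~\ref{S:Construction} we pass to a limit of periodic models, in the spirit of \cite{AK70} and \cite{FT14}. Each refinement of a model leaves a range of scales on which we have no control. We therefore run two constructions in turn, and each covers the gaps of the other. In Section~\ref{S:Proofs} we build the systems and colorings of Theorem~\ref{T:General}, and in Section~\ref{S:Hardy} we interpolate the sequence by a Hardy field function.

\subsection{Notational conventions}
We write $\T=\R/\Z$, $e(t)=e^{2\pi it}$, and $Tf=f\circ T$. For $t\in\T$, $\norm{t}$ is the distance to $0$. The average over a finite set $I$ is denoted by $\E_{d\in I}$. We write $f\ll g$ if $|f|\leq C|g|$ for some constant $C$ and all large values of the variable.

\section{Background material}\label{S:Background}
\subsection{Hardy fields}\label{SS:Hardy}
We use the following standard facts (see \cite{Bos94} and the references there). Every Hardy field is contained in a Hardy field $K$ that contains $\R$ and $t$. The quotient of two non-zero elements of $K$ has a limit in $[-\infty,\infty]$. If this limit is finite and non-zero, we say that the elements have the \emph{same order}. Elements of pairwise different orders are linearly independent over $\R$. Hence only finitely many orders occur in a finite dimensional real subspace of $K$.

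We call a germ \emph{flat} if it is $\ll t^{-k}$ for every $k\in\N$. By l'H\^opital's rule, the derivative of a flat element of $K$ is flat. An element of $K$ that is not flat is $\succ t^{-k}$ for some $k$.

\subsection{Nilmanifolds}\label{SS:Nil}
The facts in this paragraph can be found in \cite{Le05} and \cite[Chapters 10--11]{HK18}. Every nilsequence can be represented on a nilmanifold $X=G/\Gamma$ with $G$ connected and simply connected. By Mal'cev's theory there are countably many such nilmanifolds up to isomorphism. For $g\in G$ and $x\in X$, the orbit closure of $x$ is a uniquely ergodic nilsystem. Its Kronecker factor is a rotation on a compact Abelian Lie group of dimension at most $\dim X$. In particular, $\E_{d\in I}\phi(d)\to M(\phi)$ as $|I|\to\infty$, uniformly over intervals $I$, for every nilsequence $\phi$.

\begin{lemma}\label{L:spectrum}
Let $\phi(d)=F(g^dx)$ be a nilsequence on $X$.

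Then there is a rational vector space $V$, with $\Q\subset V\subset\R$ and $\dim_\Q(V/\Q)\leq\dim X$, such that $\E_{1\leq d\leq N}\phi(d)e(d\lambda)\to0$ for every $\lambda\notin V$.
\end{lemma}
\begin{proof}
Let $V$ be spanned by $1$ and by those $\lambda$ for which $e(\lambda)$ is an eigenvalue of the orbit closure. For $\lambda\notin V$, the continuous functions $F_H(y)=\E_{1\leq h\leq H}e(h\lambda)F(g^hy)$ tend to $0$ in $L^2$ of the orbit closure. By unique ergodicity,
\[
\limsup_{N\to\infty}|\E_{1\leq d\leq N}\phi(d)e(d\lambda)|\leq\lim_{N\to\infty}\E_{1\leq d\leq N}|F_H(g^dx)|=\norm{F_H}_{L^1}.\qedhere
\]
\end{proof}

List the nilmanifolds above as $X_i=G_i/\Gamma_i$, $i\in\N$. For each $i$ fix a dense sequence $F_{i,1}=1,F_{i,2},\ldots$ in the unit ball of $C(X_i)$. Let $G_{i,j}\subset G_i$ be the closed ball of radius $j$ in exponential coordinates, and put
\[
\cN_j=\big\{d\mapsto F_{i,l}(g^dx)\colon\ i,l\leq j,\ g\in G_{i,j},\ x\in X_i\big\}.
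\]
These families increase with $j$. By uniform approximation, it suffices to test nil-equidistribution on their union.

\begin{lemma}\label{L:net}
For every $j\in\N$ and $\delta>0$ there exists $C$ with the following property. For every $L\geq2$ there is a subset of $\cN_j$, with at most $L^C$ elements, that approximates every element of $\cN_j$ to within $\delta$ uniformly on $[1,L]$.
\end{lemma}
\begin{proof}
Fix $X=X_i$ and $F=F_{i,l}$, and write $x=h\Gamma$ with $h$ in a fixed compact set. In exponential coordinates, $k=(g^dh)(g'^dh')^{-1}$ is a polynomial in $d,g,h,g',h'$ that vanishes when $(g,h)=(g',h')$. So if these pairs are within distance $\tau$ and $1\leq d\leq L$, then $k$ is within $L^{C_1}\tau$ of the identity, for some $C_1=C_1(j)$. Also $F(ky)\to F(y)$ uniformly in $y\in X$ as $k$ tends to the identity. Hence it suffices to take a net of pairs $(g,h)$ with mesh $L^{-C_2}$, for a large $C_2=C_2(j,\delta)$.
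\end{proof}

\subsection{Ergodic theory}\label{SS:Ergodic}
For commuting transformations $R_1,\ldots,R_s$, the box seminorm (\cite{Ho09}, \cite{HK18}) is given by
\[
\nnorm{f}_{R_1,\ldots,R_s}^{2^s}=\lim_{H_s\to\infty}\E_{1\leq h_s\leq H_s}\cdots\lim_{H_1\to\infty}\E_{1\leq h_1\leq H_1}\int\prod_{\omega\in\{0,1\}^s}\mathcal{C}^{|\omega|}R_1^{\omega_1h_1}\cdots R_s^{\omega_sh_s}f\ d\mu,
\]
where $\mathcal{C}$ is complex conjugation.

\begin{lemma}\label{L:vanish}
Suppose that $R_1,\ldots,R_s$ act coordinatewise on a product of probability spaces $Y\times X'$. Suppose that on $Y$ they act as non-zero powers of a weakly mixing transformation $S$.

Then $\nnorm{g\otimes f'}_{R_1,\ldots,R_s}=0$ whenever $g\colon Y\to[-1,1]$ has integral zero and $|f'|\leq1$.
\end{lemma}
\begin{proof}
Let $R_l$ act on $Y$ as $S^{k_l}$. The integral in the definition factors, so its modulus is at most $|\int G_1|$, where $G_{s+1}=g$ and $G_l=G_{l+1}\cdot S^{k_lh_l}G_{l+1}$. By weak mixing, the mean of $|\int G_l|$ over $h_l$ equals $(\int G_{l+1})^2$, which is at most $|\int G_{l+1}|$. Applying this for $l=1,\ldots,s$ bounds the iterated mean by $|\int g|=0$.
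\end{proof}

Let $Y=[0,1)$ with Lebesgue measure. Its invertible measure preserving transformations form a Polish group $\mathrm{Aut}(Y)$ in the weak topology. The space $L^0(Y,\T^2)$ of measurable maps is Polish for convergence in measure, and $(S,f)\mapsto f\circ S$ is jointly continuous.

\begin{theorem}[{\bf Halmos~\cite{Ha56}}]\label{T:Halmos}
The weakly mixing transformations form a dense $G_\delta$ subset of $\mathrm{Aut}(Y)$. For arbitrarily large $q$, a given non-empty open subset of $\mathrm{Aut}(Y)$ contains a transformation that permutes cyclically the $2^q$ dyadic intervals of length $2^{-q}$.
\end{theorem}

\section{Bohr sets that nilsequences do not detect}\label{S:Bohr}
\subsection{A model problem}
Take rationally independent frequencies $\alpha(x),\beta(x)$, indexed by $x\in\Z/Q\Z$. Consider the integers $d$ for which $d(\alpha(x)-\beta(x+d))$ is close to $1/2$ for every $x$. Within the class $d\equiv r \pmod Q$, they form a translated Bohr set with the $Q$ frequencies $\alpha(x)-\beta(x+r)$. Each of these frequencies is far from equidistributed on that class. But it is equidistributed on every other class, since there $\alpha(x)$ is matched with a different value of $\beta$. So its overall bias is only $1/Q$, although the condition constrains every $d$ and every $x$. We now extend this observation from single frequencies to nilsequences.

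\subsection{The general case}
We say that $B\subset\N$ is \emph{$j$-rich} if there exists $H$ such that, for every interval $I\subset\N$ with $|I|\geq H$, some probability measure $\nu$ on $B\cap I$ satisfies
\begin{equation}\label{E:rich}
\Big|\int\phi\ d\nu-\E_{d\in I}\phi(d)\Big|\leq\frac1j\qquad\text{for every }\phi\in\cN_j.
\end{equation}

Let $\Omega$ be a disjoint union of finitely many copies of $\Z/Q\Z$. For $x\in\Omega$ and $d\in\Z$, the sum $x+d$ is taken in the copy that contains $x$. We call $\alpha,\beta\colon\Omega\to\T$ \emph{independent} if no non-trivial integer combination of their $2|\Omega|$ values is zero in $\T$.

\begin{proposition}\label{P:rich}
For every $j\in\N$ and $\varepsilon>0$ there exists $Q_0$ with the following property. If $Q\geq Q_0$, if $\alpha,\beta\colon\Omega\to\T$ are independent, and if $w\colon\Omega\times\Z/Q\Z\to\T$ is arbitrary, then the set
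\[
B=\big\{d\in\N\colon\ \norm{d(\alpha(x)-\beta(x+d))-w(x,d)}<\varepsilon\ \text{ for every }x\in\Omega\big\}
\]
is $j$-rich.
\end{proposition}

Fix a smooth probability density $\rho$ on $\T$ that vanishes when $\norm{t}\geq\varepsilon$. Let
\[
A=\sum_{c\in\Z}|\hat\rho(c)|<\infty,\qquad\kappa=\max_{c\neq0}|\hat\rho(c)|<1.
\]
These numbers do not depend on $Q$. The following weight is non-negative and vanishes on $\N\setminus B$:
\begin{equation}\label{E:W}
W(d)=\prod_{x\in\Omega}\rho\big(d(\alpha(x)-\beta(x+d))-w(x,d)\big).
\end{equation}

\begin{lemma}\label{L:key}
Let $\alpha,\beta$ be independent. Let $\phi$ be a nilsequence on a nilmanifold of dimension at most $m$, with $|\phi|\leq1$.

Then for every integer $s\geq m$ we have
\[
\limsup_{N\to\infty}\big|\E_{1\leq d\leq N}(W(d)-1)\phi(d)\big|\leq A^m\Big(\kappa^{s-m}+\frac{ms^2}{Q}\Big).
\]
\end{lemma}
\begin{proof}
Lift $\alpha$ and $\beta$ to real vectors. For $k\in\Z^\Omega$ and $r\in\Z/Q\Z$ put
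\[
\hat\rho(k)=\prod_{x\in\Omega}\hat\rho(k(x)),\qquad k_r(x)=k(x-r),\qquad\lambda(k,r)=k\cdot\alpha-k_r\cdot\beta.
\]
For $d\equiv r\pmod Q$ we have the absolutely convergent expansion
\[
W(d)-1=\sum_{k\neq0}\hat\rho(k)\,e(-k\cdot w(\cdot,r))\,e(d\lambda(k,r)).
\]
Let $V$ be as in Lemma~\ref{L:spectrum}. The indicator of a residue class is a combination of characters with rational frequencies, and $\Q\subset V$. So a pair $(k,r)$ with $\lambda(k,r)\notin V$ contributes nothing in the limit. The quantity to be estimated is therefore at most
\begin{equation}\label{E:sum}
\frac1Q\sum_{k\neq0}|\hat\rho(k)|\cdot\big|\{r\in\Z/Q\Z\colon\lambda(k,r)\in V\}\big|.
\end{equation}

By independence, the linear map $(k,l)\mapsto k\cdot\alpha-l\cdot\beta$ from $\Q^\Omega\times\Q^\Omega$ to $\R/\Q$ is injective. So the preimage of $V/\Q$ has dimension at most $m$, and so do its two projections $V_1,V_2\subset\Q^\Omega$. If $\lambda(k,r)\in V$, then $k\in V_1$ and $k_r\in V_2$.

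Choose $J\subset\Omega$, with $|J|\leq m$, such that the elements of $V_1$ are determined by their coordinates in $J$. Writing $\rho_J(k)=\prod_{x\in J}|\hat\rho(k(x))|$, we have
\begin{equation}\label{E:J}
\sum_{k\in V_1\cap\Z^\Omega}\rho_J(k)\leq A^m.
\end{equation}

If $k$ has more than $s$ non-zero coordinates, then $|\hat\rho(k)|\leq\kappa^{s-m}\rho_J(k)$. By \eqref{E:J}, these $k$ contribute at most $A^m\kappa^{s-m}$ to \eqref{E:sum}.

Suppose now that $k\neq0$ has at most $s$ non-zero coordinates. For each $r$, the support of $k_r$ meets that of $k_{r'}$ for at most $s^2$ values of $r'$. If $k_r\in V_2$ for more than $ms^2$ values of $r$, we could select $m+1$ of these vectors with disjoint supports. This is impossible because $\dim V_2\leq m$. Since $|\hat\rho(k)|\leq\rho_J(k)$, these $k$ contribute at most $A^mms^2/Q$ to \eqref{E:sum}.
\end{proof}

The bound in Lemma~\ref{L:key} involves only the dimension of the nilmanifold. This allows us to make it uniform by compactness.

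\begin{proof}[Proof of Proposition~\ref{P:rich}]
Let $m=\max_{i\leq j}\dim X_i$ and $\delta=1/(4j)$. Choose first $s$ and then $Q_0$ so that the bound in Lemma~\ref{L:key} is at most $\delta$ for $Q\geq Q_0$.

Let $Z=\Z/Q\Z\times\T^\Omega\times\T^\Omega$ and $\zeta=(1,\alpha,\beta)\in Z$, and define
\[
\widetilde W(r,u,v)=\prod_{x\in\Omega}\rho\big(u(x)-v(x+r)-w(x,r)\big).
\]
Then $W(d)=\widetilde W(d\zeta)$. Moreover, for any $z=(r,u,v)$ the sequence $\widetilde W(z+d\zeta)$ has the form \eqref{E:W}. One replaces $\beta$ by $\beta(\cdot+r)$, and $w(x,d)$ by $w(x,r+d)-u(x)+v(x+r+d)$.

Fix $i,l\leq j$. On the compact space $G_{i,j}\times X_i\times Z$ consider the homeomorphism $(g,x,z)\mapsto(g,gx,z+\zeta)$ and the continuous function
\[
\Phi(g,x,z)=F_{i,l}(x)\,(\widetilde W(z)-1).
\]
By Lemma~\ref{L:key}, at every point the ergodic averages of $\Phi$ have modulus at most $\delta+o(1)$. Hence $|\int\Phi|\leq\delta$ for every invariant probability measure. It follows that all sufficiently long ergodic averages of $\Phi$ have modulus at most $2\delta$, uniformly in the initial point. Otherwise a weak-$*$ limit of empirical measures would be an invariant measure with $|\int\Phi|\geq2\delta$.

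There are finitely many pairs $(i,l)$. So for some $H$ and every interval $I$ with $|I|\geq H$,
\[
\big|\E_{d\in I}(W(d)-1)\phi(d)\big|\leq2\delta\qquad\text{for every }\phi\in\cN_j.
\]
Taking $\phi=1$ gives $|\E_{d\in I}W(d)-1|\leq2\delta<1$. Let $\nu$ be the probability measure on $I$ proportional to $W$. It is supported on $B$, and $\int\phi\,d\nu$ differs from $\E_{d\in I}W(d)\phi(d)$ by at most $2\delta$. This gives \eqref{E:rich}.
\end{proof}

\section{Construction of the sequence}\label{S:Construction}
Let $\Z_2\supset\Z$ be the $2$-adic integers, and give $C(\Z_2,\T^2)$ the uniform metric. Let $Y=[0,1)$, and let $\gamma\colon Y\to\T$ equal $1/2$ on $[0,1/2)$ and $0$ elsewhere. Put
\[
\varepsilon_j=\frac1{20j},\qquad w_j=\begin{cases}1/4&\text{if }4\mid j,\\ 1/2&\text{otherwise.}\end{cases}
\]
We use two Polish spaces of parameters, each with a fixed complete metric:
\[
\cP_1=C(\Z_2,\T^2),\qquad\cP_0=C(\Z_2,\T^2)\times\mathrm{Aut}(Y)\times L^0(Y,\T^2).
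\]
Their points are written $(\theta,\eta)$ and $(\theta,\eta,S,\sigma,\tau)$. We read the index of $\cP_j$ modulo $2$. For $d\in\N$ consider the quantities
\begin{gather}
\max_{x\in\Z_2}\norm{d(\theta(x)-\eta(x+d))-w_j},\label{E:D1}\\
\int_Y\norm{d(\sigma(y)-\tau(S^dy))-\gamma(S^{2d}y)}\ dy.\label{E:D2}
\end{gather}
For $p\in\cP_j$, let $\Delta_j(d,p)$ be \eqref{E:D1} if $j$ is odd, and the larger of \eqref{E:D1} and \eqref{E:D2} if $j$ is even. For fixed $j$ and $d$, this is a continuous function of $p$. The goal of this section is the following.

\begin{proposition}\label{P:sequence}
Let $(I_n)$ be as in Theorem~\ref{T:General}.

Then there exist a nil-equidistributed sequence with $r_n\in I_n$, positive integers $n_j$ with $n_{j+1}>(j+1)n_j$, and points $p^{(0)}\in\cP_0$ and $p^{(1)}\in\cP_1$, such that the transformation $S$ in $p^{(0)}$ is weakly mixing and
\begin{equation}\label{E:small}
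\Delta_j\big(r_n,p^{(j\bmod2)}\big)<\varepsilon_j\qquad\text{whenever }n_j\leq n<n_{j+1}.
\end{equation}
\end{proposition}

\subsection{Periodic models}
\begin{lemma}\label{L:dense}
Every non-empty open set $U\subset\cP_j$ contains a point $p$ for which the set $\{d\in\N\colon\Delta_j(d,p)<\varepsilon_j\}$ is $j$-rich.
\end{lemma}
\begin{proof}
Suppose that $j$ is even. We can assume that $U=U'\times U''\times U'''$ is a product of open sets. For every large $q$, the set $U'$ contains a pair $(\theta,\eta)$ that factors through $\Z/2^q\Z$. Likewise, $U'''$ contains a pair $(\sigma,\tau)$ that is constant on the dyadic intervals of length $2^{-q}$.

By Theorem~\ref{T:Halmos}, we can choose such a $q$ with $Q=2^q\geq Q_0(j,\varepsilon_j)$, and with some $S\in U''$ permuting these intervals cyclically. Label the intervals $J_x$, $x\in\Z/Q\Z$, so that $SJ_x=J_{x+1}$. Let $\Omega$ consist of two copies of $\Z/Q\Z$, and define
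\[
\big(\alpha(x),\beta(x),w(x,r)\big)=\begin{cases}\big(\theta(x),\eta(x),w_j\big)&\text{on the first copy,}\\ \big(\sigma(J_x),\tau(J_x),\gamma(J_{x+2r})\big)&\text{on the second copy.}\end{cases}
\]
A small perturbation of the $4Q$ values of $\theta,\eta,\sigma,\tau$ makes $\alpha,\beta$ independent and keeps $p=(\theta,\eta,S,\sigma,\tau)$ in $U$. Every $d$ in the set $B$ of Proposition~\ref{P:rich}, with $\varepsilon=\varepsilon_j$, satisfies $\Delta_j(d,p)<\varepsilon_j$. This proves the lemma for even $j$. For odd $j$ we use only the first copy.
\end{proof}

\subsection{Proof of Proposition~\ref{P:sequence}}
\emph{Choice of the parameters.} By Theorem~\ref{T:Halmos}, there are dense open sets $O_1\supset O_2\supset\cdots$ in $\cP_0$ such that $S$ is weakly mixing at every point of their intersection. Put $U_1=\cP_1$, $U_2=\cP_0$, and $n_0=1$. For $j=1,2,\ldots$ in turn, we make three choices.

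\begin{enumerate}
\item[(a)] By Lemma~\ref{L:dense}, choose $p_j\in U_j$ such that $B_j=\{d\colon\Delta_j(d,p_j)<\varepsilon_j\}$ is $j$-rich. Let $H_j$ be the length in the definition of richness.
\item[(b)] Choose $n_j>jn_{j-1}$ such that $|I_n|\geq H_j$ for every $n\geq n_j$.
\item[(c)] If $j\geq2$, the set
\[
\Big\{p\in U_{j-1}\colon\ \Delta_{j-1}(d,p)<\varepsilon_{j-1}\ \text{ for every }d\in B_{j-1}\cap\bigcup_{n<n_j}I_n\Big\}
\]
contains $p_{j-1}$. It is open, since only finitely many $d$ are involved. Choose a non-empty open set $U_{j+1}$, of diameter at most $1/j$, whose closure lies in this set. If $j+1$ is even, we also require the closure to lie in $O_j$.
\end{enumerate}

The closures of the sets $U_j$ with $j$ even shrink to a point $p^{(0)}\in\bigcap_jO_j$. Those with $j$ odd shrink to a point $p^{(1)}$. By (c), the inequality \eqref{E:small} holds for any choice of $r_n\in B_j\cap I_n$, $n_j\leq n<n_{j+1}$.

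\emph{Choice of the sequence.} For $n_j\leq n<n_{j+1}$, let $\nu_n$ be a probability measure on $B_j\cap I_n$ that satisfies \eqref{E:rich} with $I=I_n$. It exists by (b). For $n<n_1$, let $\nu_n$ be any probability measure on $I_n$. Since $|I_n|\to\infty$, we have
\begin{equation}\label{E:means}
\lim_{n\to\infty}\int\phi\ d\nu_n=M(\phi)\qquad\text{for every }\phi\in\bigcup_i\cN_i.
\end{equation}
Choose the $r_n$ independently at random, with laws $\nu_n$. For any sequence $\phi$ with $|\phi|\leq1$ and any $\delta>0$, Hoeffding's inequality shows that the event
\begin{equation}\label{E:deviation}
\Big|\E_{1\leq n\leq N}\Big(\phi(r_n)-\int\phi\ d\nu_n\Big)\Big|>\delta
\end{equation}
has probability at most $4e^{-c\delta^2N}$, where $c>0$ is an absolute constant.

By hypothesis, $I_1,\ldots,I_N$ lie in an interval $[1,L_N]$ with $L_N=e^{o(N)}$. For fixed $i$ and $\delta$, Lemma~\ref{L:net} gives a $\delta$-net of $\cN_i$ on this interval with $e^{o(N)}$ elements. By the Borel--Cantelli lemma, almost surely \eqref{E:deviation} fails on the whole net for all large $N$. Then the left side of \eqref{E:deviation} is at most $3\delta$ for every $\phi\in\cN_i$. Letting $i$ and $1/\delta$ range over $\N$ and using \eqref{E:means}, we conclude that $(r_n)$ is almost surely nil-equidistributed. \qed

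\section{Proof of the results for general sequences}\label{S:Proofs}
In this section we prove Theorem~\ref{T:General}. Fix the objects given by Proposition~\ref{P:sequence}, and write
\[
p^{(0)}=(\theta_0,\eta_0,S,\sigma,\tau),\qquad p^{(1)}=(\theta_1,\eta_1),\qquad N_j=n_{j+1}-1.
\]
All but a proportion $1/j$ of the integers in $[1,N_j]$ lie in $[n_j,n_{j+1})$.

\subsection{A skew product}
Let $S$ be any invertible measure preserving transformation of a Lebesgue space $Y$, and let $\sigma,\tau\colon Y\to\T$ be measurable. On $X=Y\times\T^\Z\times\T^\Z$, with the product measure, define
\begin{align*}
T(y,u,v)&=\big(Sy,\ (u_{m+1})_m,\ (v_{m+1})_m\big),\\
R(y,u,v)&=\big(y,\ (u_m+\sigma(S^my))_m,\ (v_m+\tau(S^my))_m\big).
\end{align*}
These transformations preserve the measure and commute. If $S$ is ergodic, then so is $T$, since it is the product of $S$ with a Bernoulli shift. Let
\[
h_0=e(-u_0),\qquad h_1=e(u_0),\qquad h_2=e(v_0),\qquad h_3=e(-v_0).
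\]
Then $R^dh_1=e(u_0+d\sigma(y))$, $T^dh_2=e(v_d)$, and $(TR)^dh_3=e(-v_d-d\tau(S^dy))$. Hence
\begin{equation}\label{E:square}
h_0\cdot R^dh_1\cdot T^dh_2\cdot(TR)^dh_3=e\big(d(\sigma(y)-\tau(S^dy))\big).
\end{equation}

\subsection{Characteristic factors}
Apply this construction to the triple $(S,\sigma,\tau)$ in $p^{(0)}$. Let $h_4=e(-\gamma(y))$, which takes the values $\pm1$ and has integral zero. Put
\[
(A_0,\ldots,A_4)=(\mathrm{id},R,T,TR,T^2),\qquad(c_0,\ldots,c_4)=(0,0,1,1,2),
\]
so that $A_l$ acts on the factor $Y$ as $S^{c_l}$. Let $C(d)=\int\prod_{l=0}^4A_l^dh_l$. By \eqref{E:square}, \eqref{E:D2}, and \eqref{E:small},
\begin{equation}\label{E:C}
|C(r_n)-1|\leq2\pi\varepsilon_j\qquad\text{if $j$ is even and }n_j\leq n<n_{j+1}.
\end{equation}

So far only $h_4$ is known to be uniform. To make all five functions uniform we symmetrize. Take the product of $120$ copies of $X$, indexed by the permutations $\pi$ of $\{0,\ldots,4\}$. Let $T_i$ act on the copy $\pi$ as $A_{\pi(i)}A_{\pi(0)}^{-1}$, and let $f_i=\bigotimes_\pi h_{\pi(i)}$. The $T_i$ commute, $T_0=\mathrm{id}$, and
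\[
\int f_0\cdot T_1^df_1\cdot\ldots\cdot T_4^df_4\ d\mu=C(d)^{120}.
\]
By \eqref{E:C}, the average of this expression along $d=r_n$, $1\leq n\leq N_j$, tends to $1$ as $j\to\infty$ through even values. This proves \eqref{E:one}.

Fix $i$. On any copy $\pi$ with $\pi(i)=4$, the factor of $f_i$ is $h_4$, which depends only on $y$. By Lemma~\ref{L:vanish}, it suffices to find such a copy on which all of $R_1,\ldots,R_s$ act on $Y$ as non-zero powers of $S$.

In case (i) every such copy works. Indeed, $T_iT_l^{-1}$ acts on $Y$ as $S^{2-c_{\pi(l)}}$, and $c_{\pi(l)}\leq1$ for $l\neq i$.

In case (ii) put $m_0=-(m_1+\cdots+m_4)$. The exponent of $S$ on the copy $\pi$ is $\sum_{l=0}^4m_lc_{\pi(l)}$. Suppose that it vanishes for every $\pi$ with $\pi(i)=4$. Given distinct $l,l'\neq i$, choose such a $\pi$ with $\pi(l)=0$ and $\pi(l')=2$. Exchanging these two values shows that $m_l=m_{l'}$. So the four numbers $m_l$, $l\neq i$, have a common value $k$, and $m_i=-4k$. The exponent is then $2k-8k$. Hence $k=0$ and all the $m_l$ vanish, contrary to assumption.

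\subsection{Convergence}
Apply the skew product construction to the ergodic transformation $x\mapsto x+1$ of $\Z_2$, with $(\theta_0,\eta_0)$ in place of $(\sigma,\tau)$. By \eqref{E:square}, \eqref{E:D1}, and \eqref{E:small}, for even $j$ we have
\[
\E_{1\leq n\leq N_j}\int h_0\cdot R^{r_n}h_1\cdot T^{r_n}h_2\cdot(TR)^{r_n}h_3\ d\mu=e(w_j)+O(1/j).
\]
Along even $j$, the number $w_j$ alternates between $1/2$ and $1/4$. So the averages in Theorem~\ref{T:Conv} do not converge weakly.

\subsection{Recurrence}
Let $F\subset\Z^m$ be as in Theorem~\ref{T:Rec}. Choose $v_0,\ldots,v_3\in F$ that form a trapezoid or are affinely independent. In both cases $v_2-v_0$ is not in the rational span of $v_1-v_0$ and $v_3-v_2$. Hence there is a homomorphism $L\colon\Z^m\to\Z$ with
\[
L(v_0)=L(v_1),\qquad L(v_2)=L(v_3),\qquad k=L(v_2-v_0)>0.
\]
Choose also a homomorphism $L'\colon\Z^m\to\Z$ for which $p=L'(v_1-v_0)$ and $q=L'(v_3-v_2)$ are non-zero. Put $x(z)=[L(z)/k]$, and lift the restrictions of $\theta_i,\eta_i$ to $\Z$ to real valued functions. Fix a positive integer $M$ larger than all $r_n$ with $n<n_1$.

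Divide $\T$ into ten half-open arcs of equal length. Color $z\in\Z^m$ by the residue of $x(z)$ modulo $M$, together with the arcs that contain the four numbers
\[
\frac{L'(z)}p\,\theta_i(x(z)),\qquad\frac{L'(z)}q\,\eta_i(x(z))\qquad(i=0,1).
\]
Suppose that $z+dF$ is monochromatic, where $d=r_n$. The function $x(\cdot)$ takes a common value $x$ at $z+dv_0$ and $z+dv_1$. It takes the value $x+d$ at $z+dv_2$ and $z+dv_3$. Thus $M$ divides $d$, so $n\geq n_1$, and $n_j\leq n<n_{j+1}$ for some $j$. Let $i=j\bmod2$.

Comparing the first two points gives $\norm{d\theta_i(x)}<1/10$. Comparing the last two gives $\norm{d\eta_i(x+d)}<1/10$. Hence $\norm{d(\theta_i(x)-\eta_i(x+d))}<1/5$. But by \eqref{E:small} this norm exceeds $\norm{w_j}-\varepsilon_j\geq1/5$. This contradiction completes the proof of Theorem~\ref{T:General}. \qed

\section{Proof of the results for Hardy sequences}\label{S:Hardy}
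Boshernitzan \cite{Bos94} observed that, at superpolynomial growth, membership in a Hardy field places few constraints on the values of a function at the integers. We prove the form of this fact that we need.

\begin{proposition}\label{P:Hardy}
Let $b\in\H$ satisfy $t^k\prec b(t)$ for every $k\in\N$.

Then there is a smooth function $u$, with $u(t)\to1$, such that $bu+E\in\H$ for every smooth function $E$ that satisfies $E^{(k)}(t)\ll t$ for all $k\geq0$.
\end{proposition}
\begin{proof}
Let $K$ be a Hardy field that contains $\R$, $t$, and $b$. Let $\mathcal D$ be the ring of polynomials in $Y_0,Y_1,\ldots$ with coefficients in $\R[b,b',\ldots]\subset K$. For $P\in\mathcal D$, write $P[v]=P(v,v',\ldots)$, and let $|P|\in K$ be the sum of the absolute values of the coefficients of $P$. If all derivatives of $v_1$ and $v_2$ are bounded, and all derivatives of $v_1-v_2$ are $\ll t^{-\lambda}$ (order zero included), then
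\begin{equation}\label{E:Lip}
P[v_1]-P[v_2]\ll|P|\,t^{-\lambda}.
\end{equation}

Let $\mathcal D_J$ consist of the polynomials of degree at most $J$ in $Y_0,\ldots,Y_J$ whose coefficients are real polynomials of degree at most $J$ in $b,\ldots,b^{(J)}$. These are finite dimensional real vector spaces, and they increase to $\mathcal D$.

We choose integers $1=\lambda_1<\lambda_2<\cdots$ inductively and put
\[
u_J=1+\sum_{i\leq J}t^{-\lambda_i}\in K,\qquad u=1+\sum_{i=1}^\infty t^{-\lambda_i}\quad(t>1).
\]
Suppose that $\lambda_1,\ldots,\lambda_J$ have been chosen. By Section~\ref{SS:Hardy}, only finitely many orders occur among the quotients $P[u_J]/|P|$ with $0\neq P\in\mathcal D_J$. Choose $\lambda_{J+1}>\lambda_J$ so that each of these quotients is flat or is $\succ t^{-\lambda_{J+1}}$.

Call a non-zero $P$ \emph{regular} if for some $J$ we have $P\in\mathcal D_J$ and $P[u_J]/|P|$ is not flat. For such $J$, the estimate \eqref{E:Lip} gives
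\begin{equation}\label{E:stable}
P[u]/P[u_J]\to1,\qquad P[u_{J'}]/P[u_J]\to1\quad\text{for every }J'\geq J.
\end{equation}

We claim that every non-zero $P\in\mathcal D$ is regular, and use induction on the degree. Let $P_k=\partial P/\partial Y_k$. If all the quotients $|P_k|/|P|$ are flat, then the constant term of $P$ dominates its other coefficients. In that case $P[u_J]/|P|\to\pm1$, so $P$ is regular. This covers degree zero.

Otherwise, apply the induction hypothesis and \eqref{E:stable} to the non-zero $P_k$. We get $c_k\in K$ such that $c_k/|P_k|$ is not flat and $P_k[u_J]/c_k\to1$ for every large $J$. Let $c$ be an element of maximal order among the $c_kt^{-k}$. Then $c/|P|$ is not flat, and the polynomial
\[
q(\lambda)=\sum_{k\colon P_k\neq0}\Big(\lim_{t\to\infty}\frac{c_kt^{-k}}c\Big)\prod_{i=0}^{k-1}(-\lambda-i)
\]
is non-zero. Neither $c$ nor $q$ depends on $J$. For large $J$ and $\lambda=\lambda_{J+1}$, Taylor's formula gives
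\begin{align*}
P[u_{J+1}]-P[u_J]&=\sum_kP_k[u_J]\,(t^{-\lambda})^{(k)}+O(|P|\,t^{-2\lambda})\\
&=c\,t^{-\lambda}\big(q(\lambda)+o(1)\big)+O(|P|\,t^{-2\lambda}).
\end{align*}
If $J$ is large enough, then $q(\lambda)\neq0$ and $c/|P|\succ t^{-\lambda}$. So $P[u_J]/|P|$ and $P[u_{J+1}]/|P|$ are not both flat. This proves the claim.

Now let $a=bu+E=b(u+E/b)$. All derivatives of $1/b$ are flat, hence so are all derivatives of $E/b$. Let $P_*$ be a non-zero polynomial in $Y_0,Y_1,\ldots$ with real coefficients. By the Leibniz rule, $P_*[bv]=P[v]$ for some $P\in\mathcal D$. This $P$ is non-zero, because it arises from $P_*$ by an invertible linear change of variables over $K$. The claim, \eqref{E:stable}, and \eqref{E:Lip} show that
\[
P_*[a]=P[u+E/b]=(1+o(1))\,P[u_J]
\]
for some $J$ with $P[u_J]\neq0$. Thus $P_*[a]$ is eventually non-zero. The quotients of such expressions form, together with $0$, a field of germs that is closed under differentiation and contains $a$.
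\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:Char}, \ref{T:Conv}, and \ref{T:Rec}]
Let $b\in\H$ have intermediate growth, and let $u$ be given by Proposition~\ref{P:Hardy}. Fix a large $n_*$. Put
\[
I_n=[b(n)u(n)]+\{1,\ldots,n\}\quad\text{for }n\geq n_*,
\]
and $I_n=\{1\}$ for $n<n_*$. Since $\log b(n)/n\to0$, Theorem~\ref{T:General} applies and gives a sequence $(r_n)$.

Let $\chi$ be a smooth function supported in $(-1/2,1/2)$, with $\chi(0)=1$, and define
\[
E(t)=\sum_{n\geq n_*}\big(r_n-b(n)u(n)\big)\,\chi(t-n).
\]
Then $E^{(k)}(t)\ll t$ for every $k\geq0$. Hence $a=bu+E$ belongs to $\H$, and $a(t)/b(t)\to1$. We have $a(n)=r_n$ for $n\geq n_*$. Changing $a$ on a bounded interval does not affect its germ, so we can arrange that $a(n)=r_n$ for every $n\in\N$. This completes the proof.
\end{proof}

\begin{thebibliography}{DKKST}

\bibitem[Al25]{Al25} R.~Alweiss. New obstacles to multiple recurrence. arXiv:2511.21680.

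\bibitem[AF26]{AF26} R.~Alweiss, S.~Farhangi. $2$-large sets and nil-Bohr recurrence: a disproof of the $2$-large is large conjecture. arXiv:2610.16605.

\bibitem[AK70]{AK70} D.~Anosov, A.~Katok. New examples in smooth ergodic theory. Ergodic diffeomorphisms. \emph{Trans. Moscow Math. Soc.} 23 (1970).

\bibitem[BMR24]{BMR24} V.~Bergelson, J.~Moreira, F.~Richter. Multiple ergodic averages along functions from a Hardy field: convergence, recurrence and combinatorial applications. \emph{Adv. Math.} 443 (2024).

\bibitem[Bos94]{Bos94} M.~Boshernitzan. Uniform distribution and Hardy fields. \emph{J. Anal. Math.} 62 (1994).

\bibitem[BG22]{BG22} J.~Bri\"et, B.~Green. Multiple correlation sequences not approximable by nilsequences. \emph{Ergodic Theory Dynam. Systems} 42 (2022).

\bibitem[DKKST]{DKKST} S.~Donoso, A.~Koutsogiannis, B.~Kuca, W.~Sun, K.~Tsinas. Seminorm estimates and joint ergodicity for pairwise independent Hardy sequences. arXiv:2410.15130.

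\bibitem[FT14]{FT14} B.~Fayad, J.-P.~Thouvenot. On the convergence to $0$ of $m_n\xi$ mod $1$. \emph{Acta Arith.} 165 (2014).

\bibitem[Fr09]{Fr09} N.~Frantzikinakis. Equidistribution of sparse sequences on nilmanifolds. \emph{J. Anal. Math.} 109 (2009).

\bibitem[Fr10]{Fr10} N.~Frantzikinakis. Multiple recurrence and convergence for Hardy sequences of polynomial growth. \emph{J. Anal. Math.} 112 (2010).

\bibitem[Fr15]{Fr15} N.~Frantzikinakis. Multiple correlation sequences and nilsequences. \emph{Invent. Math.} 202 (2015).

\bibitem[Fr16]{Fr16} N.~Frantzikinakis. Some open problems on multiple ergodic averages. \emph{Bull. Hellenic Math. Soc.} 60 (2016).

\bibitem[FrK22]{FrK22} N.~Frantzikinakis, B.~Kuca. Degree lowering for ergodic averages along arithmetic progressions. arXiv:2212.09819.

\bibitem[FrK25]{FrK25} N.~Frantzikinakis, B.~Kuca. Ergodic averages for sparse corners. arXiv:2510.27627.

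\bibitem[FuK78]{FuK78} H.~Furstenberg, Y.~Katznelson. An ergodic Szemer\'edi theorem for commuting transformations. \emph{J. Anal. Math.} 34 (1978).

\bibitem[Ha56]{Ha56} P.~Halmos. \emph{Lectures on Ergodic Theory}. Mathematical Society of Japan, 1956.

\bibitem[Ho09]{Ho09} B.~Host. Ergodic seminorms for commuting transformations and applications. \emph{Studia Math.} 195 (2009).

\bibitem[HK18]{HK18} B.~Host, B.~Kra. \emph{Nilpotent Structures in Ergodic Theory}. American Mathematical Society, 2018.

\bibitem[Le05]{Le05} A.~Leibman. Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold. \emph{Ergodic Theory Dynam. Systems} 25 (2005).

\bibitem[Po79]{Po79} A.~Pollington. On the density of sequence $\{n_k\xi\}$. \emph{Illinois J. Math.} 23 (1979).

\bibitem[Sh26]{Sh26} O.~Shalom. Non-vanishing of multiple correlation sequences. arXiv:2607.13286.

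\bibitem[Ta08]{Ta08} T.~Tao. Norm convergence of multiple ergodic averages for commuting transformations. \emph{Ergodic Theory Dynam. Systems} 28 (2008).

\bibitem[Ts23]{Ts23} K.~Tsinas. Joint ergodicity of Hardy field sequences. \emph{Trans. Amer. Math. Soc.} 376 (2023).

\end{thebibliography}
\end{document}
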